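\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Zt{\mathbb{Z}_2}
\def\cc{\mathfrak{c}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Equidistant Points in Totally Disconnected Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strongly rigid metric, unique midset property, almost
zero-dimensional space, Gray code}

\begin{abstract}
We construct a completely metrizable space of cardinality $\cc$ with a
clopen base on which no compatible metric is strongly rigid. This answers
a question of Janos and Martin from 1978. We also show that a totally
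disconnected Borel space which is not $\sigma$-compact has the unique midset
property if and only if it is almost zero-dimensional. In particular, a
separable metric space with this property need not embed in the real line,
even if it is complete.
\end{abstract}

\maketitle

\section{Introduction}

Two distinct points $x,y$ of a metric space divide it into the points nearer
to $x$, the points nearer to $y$, and the \emph{midset} $M(x,y)$ of points
equidistant from both. The midset is a partition between $x$ and $y$.
Therefore, a metric with very small midsets restricts the topology, and one
can ask which spaces carry such a metric.

The extreme case is that all midsets are empty. This holds for a
\emph{strongly rigid} metric, in which distinct two-point sets have distinct
diameters. Janos \cite{Janos} proved that a separable metrizable space has a
strongly rigid metric exactly when it is zero-dimensional. For a general
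metrizable space $X$ with $|X|\le\cc$, the condition $\dim X=0$ is sufficient
\cite{Martin}, and $\ind X=0$ is necessary even for a metric with empty
midsets \cite{Hattori90}. These two conditions are different \cite{Roy}.
Janos and Martin \cite{JM} raised the question whether $\ind X=0$ and
$|X|\le\cc$ suffice. Ishiki \cite[Section~1]{Ishiki} records it as still open.

The next case is the \emph{unique midset property} (UMP), which says that
every midset has exactly one point. The model is the real line. A
non-degenerate connected space with the UMP is an interval \cite{Berard}. A
separable space with the UMP embeds in $\R$ if it is locally compact
\cite{Nadler} or, more generally, rim-compact \cite{HO}. Whether every
separable metric space with the UMP embeds in $\R$ is Question~1 of Hattori's
survey \cite{Hattori02}; see also \cite{Kitai}. A counterexample is known if
empty midsets are allowed (see \cite{Hattori02}), and the Cantor set and the
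irrationals are known to have metrics with the UMP \cite{IOO}.

In this paper, we answer both questions in the negative, in ZFC. We prove the
following.
(1) There is a completely metrizable space $K$ with $\ind K=0$ and $|K|=\cc$
such that, for every compatible metric, some point is the centre of
non-compact spheres for a whole interval of radii (Theorem~\ref{t:spheres}).
(2) A totally disconnected separable metrizable space has a metric with at
most one point in each midset if and only if it is almost zero-dimensional
(Theorem~\ref{t:atmost}).
(3) If such a space is Borel and not $\sigma$-compact, then ``at most one''
can be replaced by ``exactly $k$'' for every $k\ge1$ (Theorem~\ref{t:exact}).
Thus Erd\H{o}s space, which is totally disconnected and one-dimensional, has a
metric with the UMP.

We define $K$ in Section~2 and study its metrics in Section~3. We construct
metrics with at most one point in each midset in Section~4. Finally, in
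Section~5, we supply the missing equidistant points. Sections~4 and~5 are
independent of Sections~2 and~3.

\medbreak
\noindent{\bf Preliminaries and Notations:}

{\bf Sequences and ordinals:}
We put $\N=\{0,1,\dots\}$. For a sequence $x$, we write $x|_k$ for its first
$k$ terms and $x[n:=\alpha]$ for the result of replacing $x_n$ by $\alpha$.
Concatenation is written by juxtaposition, and $|s|$ is the length of $s$.
The space $\omega_1$ has the order topology, $\Lambda$ is its set of limit
ordinals, and $W=\omega_1\setminus\Lambda$ is its set of isolated points. A
statement holds for \emph{almost all} $\alpha$ if it holds for all but
countably many $\alpha\in W$. We use the pressing-down lemma: if
$C\subseteq\Lambda$ is closed and unbounded and $\beta(\lambda)<\lambda$ for
all $\lambda\in C$, then $\beta$ is constant on an unbounded set.

\medbreak
{\bf Topology:}
A metric on a space is \emph{compatible} if it induces the topology. We write
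$B(p,r)$, $\bar B(p,r)$ and $S(p,r)$ for the sets of points whose distance
from $p$ is $<r$, $\le r$ and $=r$. A \emph{C-set} is an intersection of
clopen sets. A space is \emph{totally disconnected} if its points are C-sets.
A separable metrizable space is \emph{almost zero-dimensional} if each point
has a neighbourhood base of C-sets; such a space has dimension at most one
\cite{OT}. In a separable metrizable space, the complement of a C-set is a
countable union of clopen sets. For general topology, see \cite{Engelking}.

\medbreak
{\bf Borel sets:}
A \emph{Borel space} is a space homeomorphic to a Borel subset of a Polish
space. We use the following facts from \cite[2.8, 13.7, 15.1, 21.18]{Kechris}.
\begin{itemize}
\item[(B1)] Every non-empty closed subset of $\N^\N$ is a retract of $\N^\N$.
\item[(B2)] Every Borel space is a continuous one-to-one image of a closed
subset of $\N^\N$.
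\item[(B3)] A continuous injection from a Borel space into a Polish space
maps Borel sets to Borel sets.
\item[(B4)] A Borel space which is not $\sigma$-compact has a closed subspace
homeomorphic to $\N^\N$.
\end{itemize}

\section{A space of Gray-coded ordinal sequences}

Let $\T=\{0,1,\bot\}$, with the topology generated by $\{0\}$ and $\{1\}$.
Let $t(r)=1-|2r-1|$ be the tent map of $[0,1]$, and put
\[
G_{n,0}=\{r:t^n(r)<1/2\},\qquad G_{n,1}=\{r:t^n(r)>1/2\}.
\]
Since $t(1/2)=1$, we have
\begin{equation}\label{e:cover}
G_{n,0}\cup G_{n,1}\cup G_{n+1,1}=[0,1].
\end{equation}
Let $L\subseteq\T^\N$ consist of all binary sequences and all sequences
$s\bot1000\cdots$ with $s$ a finite binary word. We need the following property
of the Gray code of \cite{Tsuiki}.

\begin{prop}[{\cite[Examples 2.2, 3.1 and Proposition 3.4]{TT}}]\label{p:gray}
There is a continuous map $\gamma:L\to[0,1]$ such that $\gamma(p)\in G_{n,a}$
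implies $p_n=a$. \qed
\end{prop}

Define $\tau:\omega_1\to\T$ by $\tau(\lambda)=\bot$ and $\tau(\lambda+1)=1$
for $\lambda\in\Lambda$, and $\tau(\alpha)=0$ for all other $\alpha$. This map
is continuous.

\begin{defi}
The space $K\subseteq\omega_1^\N$ consists of the sequences $x$ such that, for
every $n$,
\[
x_n\in\Lambda\ \Longrightarrow\ x_{n+1}=x_n+1\ \text{ and }\
\tau(x_i)=0\text{ for all }i\ge n+2 .
\]
\end{defi}

This is a variant of Kulesza's space \cite{Kulesza}, in which a limit
coordinate is also recorded in the next coordinate. The condition on the
later coordinates ensures that $\tau\circ x\in L$ for every $x\in K$. Note
that $W^\N\subseteq K$.

\begin{prop}\label{p:K}
The space $K$ is completely metrizable, $\ind K=0$, and $|K|=\cc$.
\end{prop}
\begin{proof}
We have $\ind K=0$ and $|K|=\aleph_1^{\aleph_0}=\cc$ because
$W^\N\subseteq K\subseteq\omega_1^\N$.

The map $\Gamma(x)=\gamma(\tau\circ x)$ is continuous on $K$. Fix $n$. By
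\eqref{e:cover}, the cozero sets
\[
V=\Gamma^{-1}(G_{n,0}\cup G_{n,1}),\qquad V'=\Gamma^{-1}(G_{n+1,1})
\]
cover $K$. By Proposition~\ref{p:gray}, the map $x\mapsto x_n$ sends $V$ into
the discrete space $W$, and $x\mapsto(x_n,x_{n+1})$ sends $V'$ into
\[
Y=\{(\alpha,\beta)\in\omega_1\times W:\alpha\in W\text{ or }\beta=\alpha+1\}.
\]
The space $Y$ is a topological sum of copies of $W$ and of spaces
$W\cup\{\lambda\}$ with $\lambda\in\Lambda$. Each of the latter is the sum of
a countable metrizable space and a discrete space. Hence $Y$ is metrizable.

Let $f$ be one of these two maps. Its domain is a union of open sets $O_m$
$(m\in\N)$ whose closures lie in the domain. If $\mathcal B$ is a discrete
family in the target of $f$, then $\{O_m\cap f^{-1}(B):B\in\mathcal B\}$ is
discrete in $K$. Using $\sigma$-discrete bases of $W$ and $Y$, we obtain a
$\sigma$-discrete open family in $K$ such that $\{x:x_n\in O\}$ is a union of
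its members for every open $O\subseteq\omega_1$. Finite intersections of
members of these families, for $n\in\N$, form a $\sigma$-discrete base. So $K$
is metrizable by Bing's theorem.

For each $\lambda\in\Lambda$, choose ordinals $\lambda_m$ which increase to
$\lambda$. Then
\[
\{(\lambda,\lambda+1):\lambda\in\Lambda\}
=\bigcap_m\bigcup_{\lambda\in\Lambda}(\lambda_m,\lambda]\times\{\lambda+1\}
\]
is a $G_\delta$-set in $\omega_1^2$. The conditions $x_n\in W$ and
$\tau(x_i)=0$ are open. Hence $K$ is a $G_\delta$-set in the
\v{C}ech-complete space $\omega_1^\N$, and it is completely metrizable.
\end{proof}

A \emph{node} is a finite sequence of elements of $W$. For a node $s$, let
$[s]$ be the set of points of $K$ which extend $s$; it is non-empty. We use two
properties of the product topology.
\begin{itemize}
\item[(N1)] If $x\in W^\N$, then the sets $[x|_k]$ form a neighbourhood base
at $x$.
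\item[(N2)] If $x\in K$, $x_n=\lambda\in\Lambda$, and $O$ is a neighbourhood
of $x$, then there are $\beta<\lambda$ and $k>n$ such that
$\bigl[\,x[n:=\alpha]|_k\,\bigr]\subseteq O$ for all
$\alpha\in W\cap(\beta,\lambda)$.
\end{itemize}

\section{Stable functions and spheres in $K$}

We attach to a function on $K$ a typical value at each node, and then compare
these values for all distance functions at once.

\begin{defi}
Let $v$ be a real function on a set of nodes which is closed under extension.
We say that $v$ is \emph{stable} if, for each $s$ in its domain,
$v(s\alpha)=v(s)$ for almost all $\alpha$.
\end{defi}

\begin{lem}\label{l:link}
Let $s$ be a node of length $n$, and let $v_\xi$ $(\xi<\omega_1)$ be stable
functions defined on all proper extensions of $s$. There is a closed unbounded
set $C\subseteq\Lambda$ such that, for each $\lambda\in C$, some $x\in K$
extends $s\lambda$ and satisfies
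\begin{equation}\label{e:link}
v_\xi(x[n:=\alpha]|_k)=v_\xi(s\alpha)
\qquad(\xi<\lambda,\ \alpha\in W\cap\lambda,\ k>n).
\end{equation}
\end{lem}
\begin{proof}
Choose $b(\xi,\alpha)<\omega_1$ such that $v_\xi(s\alpha\beta)=v_\xi(s\alpha)$
for all $\beta\in W$ above $b(\xi,\alpha)$. Let $C$ be the set of limit
ordinals closed under $b$. For $\lambda\in C$, put $x|_{n+2}=s\lambda(\lambda+1)$.
Then \eqref{e:link} holds for $k\le n+2$. Suppose that $x|_k$ is defined,
where $k\ge n+2$, and that \eqref{e:link} holds for $k$. For $k+1$ it consists
of countably many conditions on $x_k$, each true for almost all choices. So we
can satisfy all of them with $\tau(x_k)=0$. The resulting sequence is in $K$.
\end{proof}

The next lemma is a form of the argument used in \cite{Kulesza,Levin} to show
that Kulesza's space has positive covering dimension.

\begin{lem}\label{l:clopen}
For each clopen $U\subseteq K$, there is a stable function $c_U$ from the set
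of all nodes to $\{0,1\}$ such that $c_U(s)=1$ if $[s]\subseteq U$, and
$c_U(s)=0$ if $[s]\cap U=\emptyset$.
\end{lem}
\begin{proof}
The nodes $s$ for which $[s]$ meets both $U$ and $K\setminus U$ form a tree.
It has no infinite branch by (N1). Outside this tree, $c_U$ is prescribed and
stable. On the tree we use well-founded recursion.

Suppose that $c_U$ is defined and stable on the proper extensions of $s$. It
suffices to show that $c_U(s\alpha)$ takes a single value for almost all
$\alpha$, since we can then take this value as $c_U(s)$. Assume that both
values are taken on unbounded sets. Apply Lemma~\ref{l:link} with $v_\xi=c_U$
for all $\xi$. Choose $\lambda\in C$ which is a limit of both sets, and let $x$
be the corresponding point. One of $U$ and $K\setminus U$ is a neighbourhood of
$x$. By (N2) and \eqref{e:link}, $c_U(s\alpha)$ is constant on
$W\cap(\beta,\lambda)$ for some $\beta<\lambda$. This contradicts the choice
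of $\lambda$.
\end{proof}

\begin{defi}
A continuous function $f:K\to[0,1]$ is \emph{split} if, whenever $0\le r<r'$,
there is a clopen set $U$ with $\{f\le r\}\subseteq U\subseteq\{f<r'\}$.
\end{defi}

\begin{lem}\label{l:hat}
For each split function $f$, there is a stable function $\hat f$ on the set of
all nodes such that $\inf f([s])\le\hat f(s)\le\sup f([s])$.
\end{lem}
\begin{proof}
Choose a clopen set $U(r,r')$ as in the definition for all rational
$0\le r<r'$, and put
\[
\hat f(s)=\inf\{r':c_{U(r,r')}(s)=1\text{ for some }r\}.
\]
If $r\ge\sup f([s])$, then $[s]\subseteq U(r,r')$. If $r'\le\inf f([s])$, then
$[s]\cap U(r,r')=\emptyset$. These facts give the two inequalities. The
function $\hat f$ is stable because it is determined, node by node, by
countably many stable functions.
\end{proof}

We fix such an $\hat f$ for each split $f$. The countable set of $\alpha$ with
$\hat f(s\alpha)\ne\hat f(s)$ depends on $f$. The main step is that one
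countable set serves a whole equicontinuous family, whatever its size.

\begin{prop}\label{p:uniform}
Suppose that $\mathcal F$ is an equicontinuous family of split functions and
$s$ is a node. Then almost all $\alpha$ satisfy
\[
\hat f(s\alpha)=\hat f(s)\quad\text{for every }f\in\mathcal F .
\]
\end{prop}
\begin{proof}
Otherwise there are $\varepsilon>0$, an uncountable set $A\subseteq W$, and
functions $f_\xi\in\mathcal F$ such that
\begin{equation}\label{e:bad}
|\hat f_\xi(s\xi)-\hat f_\xi(s)|>\varepsilon\qquad(\xi\in A).
\end{equation}
Apply Lemma~\ref{l:link} with $v_\xi=\hat f_\xi$ for $\xi\in A$ and $v_\xi=0$
for the other $\xi$. Let $\lambda\in C$, and let $x$ be the corresponding
point. It has a neighbourhood $O$ on which every member of $\mathcal F$ varies
by at most $\varepsilon$. Take $\beta(\lambda)<\lambda$ and $k$ for $O$ as in
(N2). By \eqref{e:link} and Lemma~\ref{l:hat}, the number $\hat f_\xi(s\alpha)$
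lies between $\inf f_\xi(O)$ and $\sup f_\xi(O)$ whenever
$\xi\in A\cap\lambda$ and $\alpha\in W\cap(\beta(\lambda),\lambda)$. Therefore,
\begin{equation}\label{e:close}
|\hat f_\xi(s\alpha)-\hat f_\xi(s\alpha')|\le\varepsilon
\qquad(\xi\in A\cap\lambda,\ \ \alpha,\alpha'\in W\cap(\beta(\lambda),\lambda)).
\end{equation}

By pressing down, $\beta(\lambda)$ has one value $\beta$ on an unbounded set.
Choose $\xi\in A$ above $\beta$. Next, choose $\alpha'\in W$ above $\beta$ with
$\hat f_\xi(s\alpha')=\hat f_\xi(s)$. Finally, choose $\lambda\in C$ above
$\xi$ and $\alpha'$ with $\beta(\lambda)=\beta$. Then \eqref{e:close} with
$\alpha=\xi$ contradicts \eqref{e:bad}.
\end{proof}

\begin{thm}\label{t:spheres}
For every compatible metric $d$ on $K$, there are $p\in K$ and $0\le r<r'$ such
that no clopen set lies between $\bar B(p,r)$ and $B(p,r')$. For these $p,r,r'$,
the sphere $S(p,q)$ is non-compact for every $q\in(r,r')$.
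\end{thm}
\begin{proof}
Assume that the first assertion fails. Then the functions
$f_p=\min\{d(p,\cdot),1\}$, for $p\in K$, are split and form an equicontinuous
family. Using Proposition~\ref{p:uniform} at each step, choose $x,y\in W^\N$
with $x_0\ne y_0$ such that
\[
\hat f_p(x|_k)=\hat f_p(\emptyset)=\hat f_p(y|_k)\qquad(p\in K,\ k\in\N).
\]
Let $k\to\infty$. By (N1) and Lemma~\ref{l:hat}, we get $f_p(x)=f_p(y)$ for
every $p$. For $p=x$, this is a contradiction.

Suppose that $S(p,q)$ is compact for some $q\in(r,r')$. Since $\ind K=0$, it is
contained in a clopen set $V\subseteq B(p,r')$. Then
$B(p,q)\cup V=\bar B(p,q)\cup V$ is a clopen set between $\bar B(p,r)$ and
$B(p,r')$, which is impossible.
\end{proof}

\begin{cor}
There is a completely metrizable space of cardinality $\cc$ and small inductive
dimension zero which has no compatible strongly rigid metric, and no compatible
metric with all midsets empty.
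\end{cor}
\begin{proof}
Both kinds of metric have at most one point on each sphere. Apply
Proposition~\ref{p:K} and Theorem~\ref{t:spheres}.
\end{proof}

The weight of $K$ is at most $\aleph_1$, which is the least possible weight of
such an example by the theorem of Janos. Ishiki \cite{Ishiki} also asks about
Roy's particular space; we do not decide that case.

\section{Metrics with at most one point in each midset}

From now on, all spaces are separable and metrizable. We first describe an
almost zero-dimensional space by a code and a height function.

\begin{defi}
A \emph{presentation} of $X$ is a pair of a continuous injection
$g:X\to\N^\N$ and a continuous function $\varphi:X\to[0,1]$ such that, whenever
$g(x_i)\to g(x)$,
\begin{itemize}
\item[(P1)] $\liminf\varphi(x_i)\ge\varphi(x)$, and
\item[(P2)] if also $\varphi(x_i)\to\varphi(x)$, then $x_i\to x$.
\end{itemize}
It is \emph{closed} if $g(X)$ is closed in $\N^\N$.
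\end{defi}

The following lemma is essentially known \cite[Chapter~4]{DvM}. We include a
proof of the form we need.

\begin{lem}\label{l:pres}
Every almost zero-dimensional space $X$ has a presentation.
\end{lem}
\begin{proof}
Let $F$ be a C-set and $O\supseteq F$ an open set. Cover $F$ by the interiors
of C-sets $H_i\subseteq O$ $(i\in\N)$, and write $X\setminus F$ as the union of
an increasing sequence of clopen sets $V_i$. Put
$F'=F\cup\bigcup_i(H_i\setminus V_i)$. Then
$F\subseteq\inte F'\subseteq F'\subseteq O$. Moreover, $F'$ is a C-set, since
each $V_j$ meets only finitely many of the C-sets $H_i\setminus V_i$.

Repeating this step, we get C-sets $F_r\subseteq O$ for dyadic $r\in[0,1]$,
with $F_0=F$ and $F_r\subseteq\inte F_{r'}$ for $r<r'$. As in Urysohn's lemma,
$f(x)=\inf(\{r:x\in F_r\}\cup\{1\})$ is continuous, equals $0$ on $F$, and
equals $1$ outside $O$. Each set $\{f\le r\}$ is a C-set.

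Choose countably many such functions $f_n$ so that, for every point $x$ and
every neighbourhood $O$ of $x$, some $f_n$ is $0$ at $x$ and $1$ outside $O$.
Write each set $\{f_n>r\}$, with $r$ rational, as a countable union of clopen
sets. Let the coordinates of $g$ be the characteristic functions of all these
clopen sets, and put $\varphi=\sum_n2^{-n-1}f_n$. Then $g$ is a continuous
injection. If $g(x_i)\to g(x)$, then $\liminf_if_n(x_i)\ge f_n(x)$ for every
$n$, which gives (P1). If also $\varphi(x_i)\to\varphi(x)$, these inequalities
force $f_n(x_i)\to f_n(x)$ for every $n$. Hence $x_i\to x$.
\end{proof}

\begin{defi}
A metric $\rho$ is \emph{cross-rational} if
\[
\rho(x,z)-\rho(y,z)-\rho(x,z')+\rho(y,z')\in\Q
\]
for all four distinct points $x,y,z,z'$.
\end{defi}

The metric in the next proposition is that of a tree whose branch points have
rational heights. The use of trees for these spaces goes back to \cite{OT}.

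\begin{prop}\label{p:tree}
A space $X$ with a presentation $(g,\varphi)$ has a compatible cross-rational
metric $\rho\le1$. If the presentation is closed, then $\rho$ can be taken
complete.
\end{prop}
\begin{proof}
For an initial segment $s$ of a member of $g(X)$, put
\[
m(s)=2^{-|s|}\Bigl(\bigl\lfloor2^{|s|}\inf\{\varphi(x):g(x)\text{ extends }s\}
\bigr\rfloor-1\Bigr).
\]
This rational number is at least $-1$ and increases under extension. We have
$m(g(x)|_n)\le\varphi(x)-2^{-n}$, and $m(g(x)|_n)\to\varphi(x)$ by (P1). For
$x\ne y$, let $x\wedge y$ be the longest common initial segment of $g(x)$ and
$g(y)$. Define $\rho(x,x)=0$ and
\[
4\rho(x,y)=\varphi(x)+\varphi(y)-2m(x\wedge y).
\]
Then $\rho\le1$ and
\begin{equation}\label{e:lower}
4\rho(x,y)\ge|\varphi(x)-\varphi(y)|+2^{-|x\wedge y|}.
\end{equation}
For distinct $x,y,z$, we have $m(x\wedge z)\ge\min\{m(x\wedge y),m(y\wedge z)\}$.
Therefore,
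\[
2\bigl(\rho(x,y)+\rho(y,z)-\rho(x,z)\bigr)
\ge\varphi(y)-\max\{m(x\wedge y),m(y\wedge z)\}\ge0,
\]
and $\rho$ is a metric. It is cross-rational because the values of $\varphi$
cancel.

If $\rho(x_i,x)\to0$, then $x_i\to x$ by \eqref{e:lower} and (P2). Conversely,
if $x_i\to x$ and $x_i\ne x$, then $\varphi(x_i)\to\varphi(x)$ and
$m(x_i\wedge x)\to\varphi(x)$. So $\rho(x_i,x)\to0$.

Suppose that $g(X)$ is closed and $(x_i)$ is $\rho$-Cauchy. By
\eqref{e:lower}, $g(x_i)\to g(x)$ for some $x\in X$. If $x_i\ne x$, then
$x_i\wedge x_j=x_i\wedge x$ for all large $j$. Hence
$\rho(x_i,x)\le\liminf_j\rho(x_i,x_j)$ by (P1), and $x_i\to x$.
\end{proof}

Let $\Zt$ be the ring of $2$-adic integers. It is an integral domain
homeomorphic to the Cantor set. Put $\Omega=\Zt^4$. For distinct
$v,w\in\Omega$, let $\nu(v,w)$ be the largest $n$ with $v\equiv w\pmod{2^n}$,
and put $\nu(v,v)=\infty$. Metrics with linearly independent values appear in
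\cite{Ishiki}, and the lacunary series below follow an idea of von Neumann
\cite{vN}.

\begin{lem}\label{l:e}
There is a metric $e$ on $\Omega$ such that
\[
4^{-\nu(v,w)-1}\le e(v,w)\le4^{-\nu(v,w)},
\]
and such that $1$ and the numbers $e(v,w)$, indexed by the two-point sets
$\{v,w\}$, are linearly independent over $\Q$.
\end{lem}
\begin{proof}
For each $n\ge1$ and each unordered pair of distinct residue classes of
$\Omega$ modulo $2^n$, choose an integer $j\ge2n$, using no integer twice. Put
$e_n(v,w)=4^{-n}+2^{-j!}$ if $v$ and $w$ lie in the two classes of the pair
numbered $j$, and $e_n(v,w)=0$ if $v\equiv w\pmod{2^n}$. The non-zero values of
$e_n$ lie in $[4^{-n},2\cdot4^{-n}]$, so $e_n$ is a pseudometric. Thus
$e=\sum_{n\ge1}e_n$ is a metric with the stated bounds.

For $v\ne w$, the number $e(v,w)$ differs by a rational from
$\sum_{j\in J}2^{-j!}$, where $J$ is infinite. Different two-point sets give
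sets $J$ with finite intersection. Hence a non-trivial integer combination of
the numbers $e(v,w)$ differs by a rational from $\sigma=\sum_jc_j2^{-j!}$,
where the $c_j$ are bounded integers and infinitely many are non-zero. If
$q\sigma$ were an integer for some integer $q\ge1$, then the numbers
$q\,2^{N!}\sum_{j>N}c_j2^{-j!}$ would be integers tending to $0$. They would
vanish for all large $N$, and so would $c_N$. Therefore $\sigma$ is irrational.
\end{proof}

\begin{prop}\label{p:atmost}
Suppose that $\rho$ is a compatible cross-rational metric on $X$ and
$h:X\to\Omega$ is a continuous injection. Then
\[
d(x,y)=\rho(x,y)+e(h(x),h(y))
\]
is a compatible metric with at most one point in each midset. It is complete
if $\rho$ is.
\end{prop}
\begin{proof}
The added term is a continuous metric, so $d$ is compatible, and it is complete
if $\rho$ is. If $z,z'$ are distinct points of $M(x,y)$, then $x,y,z,z'$ are
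distinct and
\[
d(x,z)-d(y,z)-d(x,z')+d(y,z')=0 .
\]
The contribution of $\rho$ to the left side is rational. The contribution of
$e$ is irrational by Lemma~\ref{l:e}. This is a contradiction.
\end{proof}

\begin{thm}\label{t:atmost}
For a totally disconnected separable metrizable space $X$, the following
conditions are equivalent.
\begin{enumerate}
\item $X$ is almost zero-dimensional.
\item $X$ has a compatible metric with at most one point in each midset.
\item $X$ has a compatible metric whose midsets are compact.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\Rightarrow2)$ Since $\N^\N$ embeds in $\Omega$, this follows from
Lemma~\ref{l:pres} and Propositions~\ref{p:tree} and~\ref{p:atmost}.

$(2\Rightarrow3)$ A set with at most one point is compact.

$(3\Rightarrow1)$ Let $x\in X$, $r>0$ and $z\notin B(x,3r)$. The open set
$H=\{y:d(y,z)<d(y,x)\}$ contains $z$ and misses $B(x,r)$. Its boundary lies in
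the compact set $M(x,z)$, which does not contain $z$. Since $X$ is totally
disconnected, $z$ has a clopen neighbourhood $V$ which misses $M(x,z)$. Then
$V\cap H$ is a clopen neighbourhood of $z$ which misses $B(x,r)$. Intersecting
the complements of these sets over all $z$, we get a C-set between $B(x,r)$
and $B(x,3r)$.
\end{proof}

\section{Borel spaces with the unique midset property}

To make every midset non-empty, we divide the space into clopen layers. Each
layer supplies the equidistant points which are missing for the layers before
it. The first three lemmas construct the layers. For results related to the
first, see \cite{DL}.

\begin{lem}\label{l:expand}
Suppose that $X$ is almost zero-dimensional and $y_0,y_1,\dots$ are distinct
points which form a closed discrete set. Then $X$ has a partition into clopen
sets $V_j$ with $y_j\in V_j$.
\end{lem}
\begin{proof}
Cover $X$ by the interiors of C-sets $H_i$ $(i\in\N)$, each containing at most
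one $y_j$. Choose a clopen set $U_j\ni y_j$ which misses $y_0,\dots,y_{j-1}$
and every $H_i$ with $i\le j$ and $y_j\notin H_i$. Each $H_i$ meets only
finitely many $U_j$, so the family $\{U_j\}$ is locally finite. The sets
$V_j=U_j\setminus\bigcup_{i>j}U_i$ are therefore clopen and disjoint, their
union is clopen, and $y_j\in V_j$. Add the rest of $X$ to $V_0$.
\end{proof}

\begin{lem}\label{l:baire}
Suppose that $X$ is an almost zero-dimensional Borel space which is not
$\sigma$-compact. There are a continuous map $\pi:X\to\N^\N$ and a C-set $F$
such that $\pi$ maps $F$ bijectively onto $\N^\N$.
\end{lem}
\begin{proof}
By (B4), $X$ has a closed subspace $N$ homeomorphic to $\N^\N$. Fix a
compatible metric on $X$ and a complete compatible metric on $N$. For finite
sequences $s$ of natural numbers, we construct clopen sets $V_s$ and C-sets
$F_s\subseteq V_s$, starting with $V_\emptyset=F_\emptyset=X$, such that
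\begin{itemize}
\item the sets $V_{sj}$ $(j\in\N)$ partition $V_s$, and $F_{sj}\subseteq F_s$;
\item $N\cap\inte F_s\ne\emptyset$;
\item for $s\ne\emptyset$, the sets $F_s$ and $F_s\cap N$ have diameter at most
$1/|s|$ in the respective metrics.
\end{itemize}
Given $V_s$ and $F_s$, the set $N\cap\inte F_s$ contains an infinite closed
discrete subset $\{y_j\}$ of $N$, and hence of $X$. Apply
Lemma~\ref{l:expand} in $V_s$ to get the sets $V_{sj}$. Let $F_{sj}$ be a
sufficiently small C-set neighbourhood of $y_j$ inside $F_s\cap V_{sj}$.

Let $\pi(x)$ be the sequence $p$ with $x\in V_{p|_n}$ for all $n$, and put
$F=\bigcap_n\bigcup_{|s|=n}F_s$. This is a C-set, because the sets $V_s$ with
$|s|=n$ form a clopen partition. For every $p$, the set
$F\cap\pi^{-1}(p)=\bigcap_nF_{p|_n}$ has exactly one point by the diameter
conditions and the completeness of $N$.
\end{proof}

\begin{lem}\label{l:layers}
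A space $X$ as in Lemma~\ref{l:baire} has a partition into clopen sets $X_l$
$(l\in\N)$ with the following property. For every $l$ and every Borel function
$\mu:\Zt^2\to\N$, there are continuous maps $a,b,u:X_l\to\Zt$ such that
\[
\bigl|\{z\in X_l:a(z)=v,\ b(z)=w,\ u(z)=0\}\bigr|=\mu(v,w)
\qquad(v,w\in\Zt).
\]
\end{lem}
\begin{proof}
Put $X_l=\{x:\pi(x)_0=l\}$, and let $\pi_l:X_l\to\N^\N$ be $\pi$ with its first
coordinate deleted. It maps $F\cap X_l$ bijectively onto $\N^\N$. If $\mu=0$,
take $a=b=0$ and $u=1$. Otherwise, by (B2), there are a non-empty closed set
$Q\subseteq\N^\N$ and a continuous bijection
\[
\theta:Q\to\{(v,w,j)\in\Zt^2\times\N:j<\mu(v,w)\}.
\]
By (B1), $\theta$ extends continuously to $\N^\N$. Let $a,b$ be the first two
coordinates of $\theta\circ\pi_l$. The set $F\cap\pi_l^{-1}(Q)$ is a C-set of
$X_l$, so its complement is a union of clopen sets $O_i$ $(i\in\N)$. The map
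$u=\sum_i2^i\chi_{O_i}:X_l\to\Zt$ is continuous and vanishes exactly on
$F\cap\pi_l^{-1}(Q)$. Since $\theta\circ\pi_l$ maps this set bijectively onto
$\theta(Q)$, the assertion follows.
\end{proof}

\begin{thm}\label{t:exact}
Suppose that $X$ is an almost zero-dimensional Borel space which is not
$\sigma$-compact, and let $k\ge1$. Then $X$ has a compatible metric in which
every midset has exactly $k$ points. If $X$ has a closed presentation, then
this metric can be taken complete.
\end{thm}
\begin{proof}
Take $\rho$ from Lemma~\ref{l:pres} and Proposition~\ref{p:tree}, complete if
there is a closed presentation. Take the layers $X_l$ from
Lemma~\ref{l:layers}, and write $X_{<l}=\bigcup_{j<l}X_j$. Fix a continuous
injection $c:X\to\Zt$ and a Borel linear order $\prec$ on $\Zt$.

\smallskip
\emph{Distances within a layer.}
We define a continuous injection $h=(c,a,b,u):X\to\Omega$ one layer at a time.
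On $X_0$, put $a=b=0$ and $u=1$. Suppose that $h$ is defined on $X_l$. For
$x,y\in X_l$, put
\[
d(x,y)=\rho(x,y)+e(h(x),h(y))\le2 .
\]
For distinct $x,y\in X_l$, let $n_l(x,y)$ be the number of points of $X_l$
equidistant from $x$ and $y$. For all other pairs, put $n_l(x,y)=0$. By
Proposition~\ref{p:atmost}, $n_l\le1$. The set $\{n_l=1\}$ is thus a one-to-one
projection of the Borel set
\[
\{(x,y,z)\in X_l^3:x\ne y,\ d(x,z)=d(y,z)\},
\]
so it is Borel by (B3). Put
\[
\mu_l(c(x),c(y))=k-n_l(x,y)
\]
if $x,y\in X_{<l+1}$, at least one of them lies in $X_l$, and $c(x)\prec c(y)$.
Put $\mu_l=0$ elsewhere on $\Zt^2$. This function is Borel by (B3). Define
$a,b,u$ on $X_{l+1}$ by applying Lemma~\ref{l:layers} to $\mu_l$.

\smallskip
\emph{Distances between layers.}
For $z\in X_l$ and $x\in X_{<l}$, put
\begin{align*}
q(z,x)&=(c(x)-a(z))(c(x)-b(z)),\\
\kappa(z,x)&=\bigl(c(z),\ u(z)c(x),\ q(z,x),\ c(x)q(z,x)\bigr)\in\Omega,\\
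d(z,x)=d(x,z)&=2+4^{-l}\bigl(1+e(\kappa(z,x),0)\bigr).
\end{align*}
This distance lies in $I_l=[2+4^{-l},\,2+2\cdot4^{-l}]$. The intervals $I_l$
$(l\ge1)$ are pairwise disjoint and contained in $(2,3)$.

The coordinates of $\kappa(z,x)$ are integer polynomials in the coordinates of
$h(z)$ and $h(x)$, so $\kappa$ preserves congruences. Let $y,y'$ lie in one
layer and let $w$ lie in another. By the bounds in Lemma~\ref{l:e},
\[
|d(y,w)-d(y',w)|\le4^{-1}\cdot4^{-\nu(h(y),h(y'))}\le e(h(y),h(y'))\le d(y,y').
\]
Also $d(y,y')\le2<d(y,w)+d(w,y')$. Three points in different layers satisfy the
triangle inequality because their distances lie in $(2,3)$. Hence $d$ is a
metric. The layers are clopen and at mutual distance at least $2$, so $d$ is
compatible, and it is complete if $\rho$ is.

\smallskip
\emph{Counting equidistant points.}
Fix $x\ne y$, and let $X_l$ be the last layer which contains $x$ or $y$. Let
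$z\in X_j$. The distance from $z$ to a point $w$ is at most $2$ if $w\in X_j$,
lies in $I_j$ if $w\in X_{<j}$, and lies in $I_i$ if $w\in X_i$ with $i>j$.
The function $e(\cdot,0)$ is injective by Lemma~\ref{l:e}. Therefore,
$z\in M(x,y)$ exactly in the following cases.
\begin{enumerate}
\item $x,y\in X_j$ and $d(x,z)=d(y,z)$. There are $n_l(x,y)$ such points $z$.

\item $x,y\in X_i$ for some $i>j$, and $\kappa(x,z)=\kappa(y,z)$. This does not
occur, because the first coordinates $c(x)$ and $c(y)$ differ.

\item $x,y\in X_{<j}$ and $\kappa(z,x)=\kappa(z,y)$.
\end{enumerate}
In the third case, we use that $c(x)\ne c(y)$ and that $\Zt$ is an integral
domain. The second coordinates agree if and only if $u(z)=0$. The last two
coordinates agree if and only if $q(z,x)=q(z,y)=0$, that is,
$\{a(z),b(z)\}=\{c(x),c(y)\}$. By the definition of the functions $\mu_{j-1}$,
there are exactly $k-n_l(x,y)$ such points $z$ in $X_{l+1}$, and there are none
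in the other layers. Thus $|M(x,y)|=k$.
\end{proof}

\begin{cor}\label{c:char}
A totally disconnected Borel space which is not $\sigma$-compact has a
compatible metric with the UMP if and only if it is almost zero-dimensional.
\end{cor}
\begin{proof}
Combine Theorems~\ref{t:atmost} and~\ref{t:exact}.
\end{proof}

Some size condition is needed here, since the discrete spaces with two and
four points have no metric with the UMP \cite{IOO}. However, a totally
disconnected $\sigma$-compact space is zero-dimensional by the countable sum
theorem. So Corollary~\ref{c:char} covers every totally disconnected Borel
space of positive dimension. For example, Erd\H{o}s space
$\{x\in\ell^2:x_i\in\Q\text{ for all }i\}$ and complete Erd\H{o}s space are
almost zero-dimensional Borel spaces of dimension one \cite{Erdos,DvM}, and so
both have metrics with the UMP. The following example also gives a complete
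metric.

\begin{exa}\label{x:E}
For $x\in\{0,1\}^\N$, put $\varphi(x)=\sum_ix_i/(i+1)$. Give
$E=\{x:\varphi(x)\le1\}$ the complete separable metric
$\sum_i|x_i-y_i|/(i+1)$. Its closed balls are closed in the product topology,
so $E$ is almost zero-dimensional. The inclusion of $E$ in $\N^\N$ and
$\varphi$ form a closed presentation. Indeed, (P1) and the closedness of the
image follow from Fatou's lemma. For (P2), note that coordinatewise convergence
together with convergence of norms implies convergence in $\ell^1$.

We recall the argument of Erd\H{o}s \cite{Erdos} which shows that $E$ is not
zero-dimensional. Suppose that $U$ is clopen and
$0\in U\subseteq\{\varphi<1/2\}$. Put $x^0=0$. For $i\ge1$, let
$y^i=x^{i-1}[i:=1]\in E$, and put $x^i=y^i$ if $y^i\in U$ and $x^i=x^{i-1}$
otherwise. Both $(x^i)$ and $(y^i)$ converge to a point of the closed set $U$.
Since the harmonic series diverges, $y^i\notin U$ for infinitely many $i$. This
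contradicts the openness of $U$.
\end{exa}

\begin{cor}
There is a complete separable metric space with the unique midset property
which is not homeomorphic to a subspace of the real line.
\end{cor}
\begin{proof}
The space $E$ of Example~\ref{x:E} is totally disconnected and not
zero-dimensional, so it is not $\sigma$-compact. Theorem~\ref{t:exact} with
$k=1$ gives a complete compatible metric on $E$ with the UMP. Every totally
disconnected subspace of $\R$ is zero-dimensional, so $E$ does not embed
in~$\R$.
\end{proof}

\end{document}
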